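\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eorb}{e_{\mathrm{orb}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
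\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Affine lines on the affine quadric]{Classification of affine lines\\ on the affine quadric surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Abhyankar--Moh--Suzuki theorem, the complex affine plane contains only one affine line up to an automorphism. The smooth affine quadric $Q=\{xy=z(z+1)\}$ is known to contain uncountably many. We classify them. Up to an automorphism of $Q$, every line is either a coordinate line of the standard open subset $\C^2\subseteq Q$ or a member of one explicit series of lines whose complements have logarithmic Kodaira dimension one. In particular, all lines given by one equation are equivalent, and so are all open subsets of $Q$ isomorphic to $\C^2$.
\end{abstract}

\maketitle

\section{Main result}

We work over $\C$. A \emph{line} on an affine surface is a closed curve isomorphic to $\C^1$. Two lines are \emph{equivalent} if some automorphism of the surface maps one onto the other. We write $\kappa$ for the logarithmic Kodaira dimension.

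All lines on $\C^2$ are equivalent by the theorem of Abhyankar--Moh \cite{AM75} and Suzuki \cite{Suz74}. The classification problem has since been solved for several other surfaces with large automorphism groups. There are finitely many classes of lines on an affine toric surface \cite{AZ13} and exactly two on the complement of a smooth conic in $\P^2$ \cite{DD18}. Gurjar, Masuda, Miyanishi and Russell \cite{GMMR08} asked whether every line on a smooth affine surface with trivial Makar-Limanov invariant is a fiber component of a $\C^1$-fibration. They showed that this holds if the Picard rank is zero and that it can fail otherwise.

The basic surface of this kind with positive Picard rank is the quadric
\[
Q=\{xy=z(z+1)\}\subseteq \C^3,
\]
that is, the quotient of $\mathrm{SL}_2$ by a maximal torus. Blanc and van Santen \cite[Thm.\ 1]{BvS19} found uncountably many non-equivalent lines on $Q$, and Dubouloz \cite{Dub22} constructed families of $\C^1$-fibrations $Q\to\P^1$. To our knowledge there has been no classification. One difficulty is that the complement of a line in $Q$ has Euler characteristic $1$, while for the smooth surfaces of Picard rank zero above it has Euler characteristic $0$. The usual argument showing that the complement is not of log general type therefore does not apply.

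In this article we classify all lines on $Q$. Put $\ell=\{x=z+1=0\}$ and $w=z/x$. Then
\begin{equation}\label{eq:chart}
Q\setminus \ell=\Spec\C[x,w]\cong\C^2,\qquad z=xw,\qquad y=w(xw+1).
\end{equation}

\begin{thm}[Geometry of lines on the quadric]\label{thm:geometric}
For every line $L\subseteq Q$ exactly one of the following holds.
\begin{enumerate}[(a)]
\item $L$ is equivalent to a line contained in $Q\setminus\ell\cong \C^2$. In this case $L$ is a fiber component of a $\C^1$-fibration of $Q$ and $\kappa(Q\setminus L)=-\infty$.
\item $L$ is equivalent to a line of type $\cB$ defined below. In this case $L$ is not a fiber component of any $\C^1$-fibration of $Q$ and $\kappa(Q\setminus L)=1$.
\end{enumerate}
\end{thm}

We deduce Theorem \ref{thm:geometric} from a list of normal forms. By \eqref{eq:chart}, to parametrize a line other than $\ell$ it is enough to give the functions $x(t)$ and $w(t)$. For $\rho\in\C^*$ and $\beta\in \C$ we denote by $\psi_{\rho,\beta}$ the automorphism of $Q$ given by $(x,w)\mapsto (\rho^{-1}x,\rho w+\beta)$.

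\begin{thm}[Classification of lines on the quadric]\label{thm:list}
Every line on $Q$ is equivalent to a line of exactly one of the following types, and all curves listed are lines (see Table \ref{table} for numerical data).
\begin{enumerate}
\item[$(\cS_0)$] The line $\{x=1\}$.
\item[$(\cS_1)$] The line $\ell$.
\item[$(\cA)$] The curve $x=u_0(t)$, $w=u_1(t)$, where for some $r\geq 1$ and some polynomials $P_1,\dots,P_r$ of degree at least $2$
\[
u_{r+1}=0,\qquad u_r=t,\qquad u_{i-1}=P_i(u_i)+u_{i+1}\quad\text{for } 1\leq i\leq r.
\]
\item[$(\cB)$] The curve $\cB(a,R)$ given by
\[
w=t^{-1}+R(t^a),\qquad x=w^a-t^{-a},
\]
where $a\geq 2$ is an integer and $R$ is a polynomial with $R(0)=0$ and $R'(0)=-1/a$.
\end{enumerate}
Two lines of type $\cA$ are equivalent if and only if some $\psi_{\rho,\beta}$ maps one onto the other. The lines $\cB(a,R)$ and $\cB(\tilde a,\tilde R)$ are equivalent if and only if $\tilde a=a$ and $\tilde R(v)=\rho R(\rho^{a}v)$ for some $\rho$ with $\rho^{a+1}=1$.
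\end{thm}

The lines of Blanc and van Santen are those of type $\cA$ with $r=1$. We have not found the series $\cB$ in the literature.

\begin{ex}[The simplest line of type $\cB$]
For $a=2$ and $R(v)=-v/2$ we get the line
\[
x=\tfrac14t^4-t,\qquad y=\tfrac1{16}t^8-\tfrac12t^5+\tfrac34t^2,\qquad z=-\tfrac18t^6+\tfrac34t^3-1.
\]
\end{ex}

Although lines on $Q$ have moduli, the Abhyankar--Moh--Suzuki theorem remains true for lines given by one equation.

\begin{cor}[Principal lines and affine charts]\label{cor:AMS}\leavevmode
\begin{enumerate}[(a)]
\item If $f\in\C[Q]$ and $\C[Q]/(f)\cong\C[t]$ then some automorphism of $\C[Q]$ maps $f$ to $x-\gamma$ with $\gamma\in\C^*$.
\item $\Aut Q$ acts transitively on the set of open subsets of $Q$ isomorphic to $\C^2$.
\end{enumerate}
\end{cor}

The main part of the proof is Section \ref{sec:possible}. We take a line $L$ of minimal degree in its class and change coordinates on $Q\setminus\ell$ until its branch at infinity cannot be simplified further. These changes need not extend to $Q$, but they determine the initial Hamburger--Noether pairs of the branch (Lemma \ref{lem:initial}). The remaining pairs are bounded from below by the genus formula and from above by the logarithmic Bogomolov--Miyaoka--Yau (BMY) inequality. This method is well known for plane curves, see \cite{Ore02,KPR16}. We use the inequality in a form which holds for every Kodaira dimension, and we sharpen it by removing the last exceptional curve from the boundary, as in \cite{Pal15,DD18}. The bounds force $L$ to have an asymptote, whose role is similar to that of good asymptotes in \cite{CKR09}. If the asymptote is disjoint from $L$ we get the series $\cB$ (Lemma \ref{lem:k=0}). The other cases are excluded in Sections \ref{ssec:j=1} and \ref{ssec:j>1}. In Section \ref{sec:realization} we prove existence and uniqueness and compute Kodaira dimensions.

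\tableofcontents

\section{Preliminaries}

\subsection{The quadric and its automorphisms.}

Put $w'=(z+1)/x=w+1/x$. The map $(w,w')$ identifies $Q$ with $(\P^1\times\P^1)\setminus\Delta$, where $\Delta$ is the diagonal. The polar divisors of $w$ and $w'$ on $Q$ are $\ell$ and $\ell'=\{x=z=0\}$, and the divisor of $x$ is $\ell+\ell'$. The group $\Pic Q\cong\Z$ is generated by $\ell$. By the \emph{class} of a curve we mean the absolute value of its image in $\Z$. The topological Euler characteristic is $e(Q)=2$.

We call an automorphism of $Q$ \emph{linear} if it lies in the group generated by the diagonal action of $\mathrm{PGL}_2$ and by the exchange of factors. Put $o=(\infty,\infty)\in\Delta$. A linear automorphism fixing $o$ either is some $\psi_{\rho,\beta}$ or exchanges $\ell$ with $\ell'$. For $f\in\C[x]$ the map $(x,w)\mapsto(x,w+f(x))$ extends to the automorphism
\[
\tau_f(x,y,z)=(x,\ y+(2z+1)f+xf^2,\ z+xf).
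\]
Linear automorphisms fixing $o$ normalize the group of all $\tau_f$. The following result is needed only in Section \ref{ssec:uniqueness}.

\begin{lem}[Generators, \cite{ML90}, cf.\ {\cite[Thm.\ 5.4.5]{BD11}}]\label{lem:generators}
The group $\Aut Q$ is generated by linear automorphisms and by the automorphisms $\tau_f$.
\end{lem}

Let $L=\Spec\C[t]$ be a line on $Q$. For a nonzero rational function $g$ on $L$ we denote by $\ord g$ its order at $t=\infty$ and we put $\deg g=-\ord g$. The closure $\bar L\subseteq\P^1\times\P^1$ meets $\Delta$ in one point, the \emph{point at infinity} of $L$. The \emph{degree} of $L$ is $\bar L\cdot\Delta$. It equals the largest of the degrees of $x,y,z$ on $L$.

Assume that the point at infinity is $o$ and that $L\neq\ell,\ell'$. We put
\[
n=\deg x\geq 0,\qquad m=\deg w=\deg w'\geq 1,\qquad j=L\cdot\ell .
\]
Then $L$ has degree $n+2m$, the multiplicity of $\bar L$ at $o$ is $m$, and $L\cdot\ell'=n-j$. The projections $w$ and $w'$ have degrees $m+j$ and $m+n-j$ on $\bar L$. Hence $L$ has class $|n-2j|$ and
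\begin{equation}\label{eq:L2}
\bar L^2=2(m+j)(m+n-j).
\end{equation}
We say that $L$ is \emph{minimal} if, in addition, $n\geq 1$ and $n\nmid m$.

\begin{lem}[Reduction to minimal lines]\label{lem:minimal}
Every line on $Q$ is equivalent to $\{x=1\}$, to $\ell$, or to a minimal line with $2j\leq n$.
\end{lem}

\begin{proof}
Choose $L$ of the smallest degree in its equivalence class, with $o$ as the point at infinity. If $x$ is constant on $L$ then $L$ is equivalent to $\{x=1\}$ or $\ell$. Assume $n\geq 1$. If $n\mid m$ then for a suitable monomial $f$ of degree $m/n$ the map $\tau_f$ lowers $\deg w$ and keeps $x$. By \eqref{eq:chart} it lowers the degree of $L$, which is impossible. So $L$ is minimal. Exchanging the factors if necessary, we get $2j\leq n$.
\end{proof}

\subsection{The logarithmic BMY inequality.}

For a surface $U$ with quotient singularities we put $\eorb(U)=e(U)-\sum_u(1-1/|G_u|)$, where $G_u$ is the local fundamental group at $u\in U$. We call $|G_u|$ the \emph{order} of $u$.

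\begin{lem}[BMY inequality]\label{lem:BMY}
Let $Y$ be a projective surface with quotient singularities and let $B$ be a reduced divisor, possibly zero, such that $(Y,B)$ is log canonical.
\begin{enumerate}[(a)]
\item If $K_Y+B$ is big then $(K_Y+B)^2\leq 3\eorb(Y\setminus B)$.
\item Let $\Gamma_i$ be disjoint components of $B$ such that $\Gamma_i$ meets $B-\Gamma_i$, $\Gamma_i^2<0$ and $(K_Y+B)\cdot\Gamma_i=-1$. Put $M=K_Y+B+\sum_i\Gamma_i/\Gamma_i^2$. Assume that $\eorb(Y\setminus B)\geq0$ and that $M\cdot F\geq 0$ for a fiber $F$ of some fibration $Y\to\P^1$. Then
\[
M^2=(K_Y+B)^2-\sum_i 1/\Gamma_i^2\leq 3\eorb(Y\setminus B).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is \cite[Thm.\ 0.1]{Lan03} for a reduced boundary. In this case the points of $B$ do not contribute to the orbifold Euler number of the pair.

(b) The equality follows from $M\cdot\Gamma_i=0$. We may assume $M^2>0$. By the Riemann--Roch theorem $M$ or $-M$ is big, so the inequality $M\cdot F\geq0$ shows that $M$ is big. The curves $\Gamma_i$ span $(K_Y+B)$-negative extremal rays. Contracting them we get a log canonical pair $(Y',B')$ with quotient singularities, such that $Y'\setminus B'\cong Y\setminus B$ and $M$ is the pullback of $K_{Y'}+B'$. We apply (a) to this pair.
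\end{proof}

\subsection{Hamburger--Noether pairs and weighted blowups.}\label{ssec:HN}

We describe branches by Hamburger--Noether (HN) pairs \cite{Rus80}. We allow an arbitrary choice of the transversal coordinate, cf.\ \cite[\S 2.4]{PP17}, and we replace the blowups corresponding to one pair by a single weighted blowup.

Let $D$ be a reduced divisor on a projective surface with quotient singularities, and let $o_i\in D$ be a point where both $D$ and the surface are smooth. Let $E\not\subseteq D$ be a curve with one branch at $o_i$, and let $\ord$ denote the order on this branch. Choose local coordinates $(\xi_i,\eta_i)$ at $o_i$ such that $D=\{\xi_i=0\}$ and $\eta_i$ is nonzero on $E$. Put
\[
c_i=\ord\xi_i,\qquad p_i=\ord\eta_i,\qquad c_{i+1}=\gcd(c_i,p_i),\qquad (c',p')=(c_i,p_i)/c_{i+1}.
\]
We call $\binom{c_i}{p_i}$ the \emph{HN-pair} given by these coordinates.

Let $\pi$ be the blowup of $o_i$ in which $\xi_i$ and $\eta_i$ have weights $c'$ and $p'$, and let $C_i$ be its exceptional curve. Tildes denote proper transforms. The map $\pi$ is toric in the coordinates $(\xi_i,\eta_i)$, and $C_i^2=-1/(c'p')$. The curve $C_i$ contains two torus-fixed points. One has order $p'$ and lies on $\tilde D$. The other has order $c'$ and lies on the proper transform of $\{\eta_i=0\}$. The curve $\tilde E$ meets $C_i$ at a third point $o_{i+1}$, with multiplicity $c_{i+1}$. We have
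\[
K+\tilde D+C_i=\pi^*(K+D)+p'C_i,\qquad \tilde D=\pi^*D-c'C_i,\qquad \tilde E=\pi^*E-c_{i+1}c'p'C_i .
\]
Thus replacing $(D,E)$ by $(\tilde D+C_i,\tilde E)$ changes
\begin{equation}\label{eq:change}
(K+D)^2\ \text{ by }-p_i/c_i,\qquad (K+D)\cdot E\ \text{ by }p_i,\qquad E^2\ \text{ by }-c_ip_i .
\end{equation}
The construction can now be repeated at $o_{i+1}$. We use two elementary facts.

\begin{enumerate}
\item[(HN1)] Let $\xi,\eta$ be a basis of the group of Laurent monomials in $\xi_i,\eta_i$, such that $\ord\xi=c_{i+1}$ and $\ord\eta=0$. Then $(\xi,\eta-\eta(o_{i+1}))$ are local coordinates at $o_{i+1}$ and $C_i=\{\xi=0\}$.
\item[(HN2)] Assume $c_i\geq2$. Among the numbers $\ord(\eta_i-\Phi(\xi_i))$, where $\Phi$ is a polynomial, exactly one is not divisible by $c_i$. It is the largest intersection number of $E$ with a smooth germ transversal to $D$.
\end{enumerate}
We say that $\eta_i$ has \emph{maximal contact} if $c_i\nmid p_i$. Then $c_{i+1}\leq c_i/2$.

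\section{Possible types of lines}\label{sec:possible}

The aim of this section is the following result.

\begin{prop}\label{prop:possible}
Let $L$ be a minimal line with $2j\leq n$. If $j=0$ then $L$ is of type $\cA$. If $j\geq1$ then $L$ is equivalent to a line of type $\cB$.
\end{prop}

Consider first the case $j=0$. Then $u_0=x$ and $u_1=w$ generate $\C[t]$. By \cite{AM75}, if two nonconstant polynomials generate $\C[t]$ then the degree of one of them divides the degree of the other. Since $n\nmid m$, the number $m$ is a proper divisor of $n$. Subtracting powers of $u_1$ repeatedly, we write $u_0=P_1(u_1)+u_2$, where $\deg P_1\geq 2$ and either $u_2=0$ or $\deg u_2$ is a proper divisor of $\deg u_1$. We continue until $u_{r+1}=0$. Then $u_r$ generates $\C[t]$, so $L$ is of type $\cA$.

For the rest of this section we assume that $L$ is minimal and $1\leq j\leq n/2$.

\subsection{Reduction to a numerical problem.}

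\begin{notation}[Adapted coordinates]\label{not:u}
We define $u_0,\dots,u_s\in\C[x,w]$ inductively, writing $d_i=\deg (u_i|_L)$. We start with $u_0=x$ and $u_1=w$. If $i\geq1$, $d_i>0$ and $d_i\mid d_{i-1}$, we put $a_i=d_{i-1}/d_i$ and
\[
u_{i+1}=u_{i-1}-P_i(u_i),
\]
where the polynomial $P_i$ of degree $a_i$ is chosen so that $d_{i+1}$ is not a non-negative multiple of $d_i$. Otherwise we stop and put $s=i$.

Each $a_i$ is at least $2$, by minimality for $i=1$ and by construction for $i>1$. It follows that for $i\geq1$ the function $u_i$ has a pole of order $a_1\cdots a_{i-1}$ along $\ell$, and that the polar divisor of $u_i|_L$ on $L$ is $a_1\cdots a_{i-1}$ times that of $w$. In particular $u_i|_L\neq0$, so the construction makes sense. It terminates, because $d_i<d_{i-1}$ for $i<s$. Each pair $(u_{i-1},u_i)$ is a coordinate system on $Q\setminus\ell$. Put
\[
\mu=d_{s-1},\qquad \epsilon=d_s,\qquad \lambda=a_1\cdots a_{s-1}=n/\mu,\qquad c=\gcd(\mu,\epsilon).
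\]
Either $\epsilon>0$ and neither of $\mu,\epsilon$ divides the other, or $\epsilon<0$ and $s\geq2$.
\end{notation}

\begin{lem}[Initial HN-pairs]\label{lem:initial}
Apply the construction of Section \ref{ssec:HN} to $\bar L$ and $\Delta$, starting at $o_1=o$. In the first $s$ steps one can take
\[
(\xi_1,\eta_1)=\Big(\frac1w-\frac1{w'},\ \frac1w\Big),\qquad (\xi_i,\eta_i)=\Big(\frac1{u_{i-1}},\ \frac{u_i}{u_{i-1}^{a_{i-1}}}\Big)\quad\text{for }2\leq i\leq s.
\]
The resulting pairs are $\binom{n+2m}{m}$ and $\binom{d_{i-1}}{d_{i-2}-d_i}$ for $2\leq i\leq s$. In particular, $c_{s+1}=c$.
\end{lem}

\begin{proof}
The first step is clear, as $\xi_1=1/(xww')$. Let $1\leq i<s$. We apply (HN1) to
\[
\xi=\frac1w,\quad \eta=\frac{\eta_1^{a_1+2}}{\xi_1}=\frac{x}{w^{a_1}}+\xi^{a_1+1}\quad\text{if }i=1,
\qquad
\xi=\frac1{u_i},\quad \eta=\frac{u_{i-1}}{u_i^{a_i}}\quad\text{if }i>1.
\]
In both cases $u_{i+1}/u_i^{a_i}$ differs from $\eta$ by a polynomial in $\xi$, and it has positive order $d_{i-1}-d_{i+1}$. So it can be taken as $\eta_{i+1}$.
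\end{proof}

\begin{notation}[The resolution]\label{not:Y}
After these $s$ steps we continue with coordinates of maximal contact. We stop at the first $h\geq s$ for which $c_{h+1}=1$. Let $Y$ be the resulting surface, let $E$ be the proper transform of $\bar L$, and put $D=\Delta+C_1+\dots+C_h$. We use the same letters for curves and their proper transforms. The pair $(Y,D+E)$ is log canonical, $Y\setminus(D\cup E)=Q\setminus L$, and $E\cong\P^1$ meets $D$ once, transversally, at a smooth point of $Y$. By Section \ref{ssec:HN},
\[
\Delta^2=2-\tfrac{n+2m}{m}=-\tfrac nm,\qquad (K_Y+D+E)\cdot\Delta=-1.
\]
Put
\[
I=\sum_{i>s}(c_i-1)p_i,\qquad J=\sum_{i>s}\Big(1-\frac1{c_i}\Big)p_i,\qquad N=(K_Y+D+E)^2+\frac mn .
\]
We have $0\leq I\leq cJ$. If $I>0$ then $c\geq2$ and $h>s$, and we put
\[
\theta=\frac1{c_h}+\frac1{c_hp_h}\leq1 .
\]
Finally, for $s\geq2$ we put
\[
\delta=\lambda-\sum_{i=1}^{s-1}a_i+\sum_{i=2}^{s-1}\frac1{a_i}+\frac{2}{a_1(a_1+2)}>0 .
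\]
If $s\geq3$ then $\lambda-\sum a_i\geq2$, unless $(a_1,\dots,a_{s-1})$ is $(2,2)$, $(2,3)$ or $(3,2)$. Hence
\begin{equation}\label{eq:delta}
\delta=\tfrac{2}{\lambda(\lambda+2)}\ \text{ if }s=2,\qquad \delta=\tfrac34\ \text{ if }(s,\lambda)=(3,4),\qquad \delta>\tfrac32\ \text{ otherwise.}
\end{equation}
\end{notation}

\begin{lem}[Equations for the remaining pairs]\label{lem:equations}\leavevmode
\begin{enumerate}[(a)]
\item $I=(\mu-1)(\epsilon-1)+2j(n-j)$.
\item If $s=1$ then $N=J-n-m+1+\frac mn-\frac m{n+2m}$.
\item If $s\geq2$ then $N=J-\mu-\epsilon+\frac\epsilon\mu-\lambda+1+\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
On $\P^1\times\P^1$ we have $K+\Delta\sim-\Delta$. So \eqref{eq:L2} and \eqref{eq:change} give
\begin{gather*}
(K_Y+D)^2=2-\frac{m}{n+2m}-\sum_{i\geq2}\frac{p_i}{c_i},\qquad (K_Y+D)\cdot E=-n-m+\sum_{i\geq2}p_i,\\
E^2=nm+2j(n-j)-\sum_{i\geq2}c_ip_i .
\end{gather*}
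By adjunction $(K_Y+D+E)\cdot E=-1$, hence
\begin{gather*}
\sum_{i\geq2}(c_i-1)p_i=(n-1)(m-1)+2j(n-j),\\
N=\sum_{i\geq2}\Big(1-\frac1{c_i}\Big)p_i-n-m+1+\frac mn-\frac m{n+2m}.
\end{gather*}
For $2\leq i\leq s$, Lemma \ref{lem:initial} gives
\begin{align*}
(c_i-1)p_i&=(d_{i-2}-1)(d_{i-1}-1)-(d_{i-1}-1)(d_i-1),\\
(1-1/c_i)p_i&=d_{i-2}-d_i-a_{i-1}+d_i/d_{i-1}.
\end{align*}
Summing over $i$ we get the lemma.
\end{proof}

If $\epsilon<0$ we call $L'=\{u_s=0\}\subseteq Q\setminus\ell$ the \emph{asymptote} of $L$. It is isomorphic to $\C^1$, hence closed in $Q$. In this case we put
\[
\nu=-\epsilon\geq1,\qquad k=L\cdot L'\geq0,
\]
where the intersection is taken on $Q$.

\begin{lem}[The asymptote]\label{lem:asymptote}
Assume $\epsilon<0$.
\begin{enumerate}[(a)]
\item $\nu+k=\lambda j$ and $I=\mu(\nu+2k-1)+\nu+1-2j^2\geq\mu(k-1)+\nu+1$.
\item $\nu\leq\mu$. If $s=2$ and $\nu=\mu$ then $wu_2$ takes the value $j/m$ at $t=\infty$.
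\item The closure of $L'$ on $Y$ meets $D$ only in a torus-fixed point of $C_s$, which lies on no other component of $D$. We have $L'^2=-\nu/\mu$, $(K_Y+D+L')\cdot L'=-1$ and $E\cdot L'=k$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The function $u_s$ has $\lambda j$ poles and $k$ zeros on $L$, and a zero of order $\nu$ at $t=\infty$. This gives the first equality. The rest follows from Lemma \ref{lem:equations}(a) and from $2j^2\leq jn=\mu(\nu+k)$.

(b) Since $z=-1$ on $\ell$, the residues of the form $x\,dw=z\,dw/w$ at the points of $L$ add up to $j$. So its residue at $t=\infty$ is $-j\neq0$. Modulo exact forms, $u_{i-1}\,du_i\equiv u_{i+1}\,du_i\equiv-u_i\,du_{i+1}$. Hence $u_s\,du_{s-1}$ has a nonzero residue at $t=\infty$ too. Its order there is $\nu-\mu-1$, so $\nu\leq\mu$. If $s=2$ and $\nu=\mu$ then the residue $-j$ of $u_2\,dw$ equals $-m\cdot(wu_2)(\infty)$.

(c) Near $o_s$ we have $u_s=\eta_s\xi_s^{-a_{s-1}}$, so $\{\eta_s=0\}$ is the unique branch of $L'$ at infinity. Thus $L'$ meets $D$ only in the fixed point of $C_s$ of order $\mu/c$, and $L'\cdot C_s=c/\mu$. Near this point $L'+C_s$ is the toric boundary, so adjunction gives $(K_Y+D+L')\cdot L'=-2+1$. In a neighborhood of $L'$ the divisor of $u_s$ is $L'+(\nu/c)C_s$, hence $L'^2=-\nu/\mu$.
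\end{proof}

\begin{prop}[Upper bounds on $N$]\label{prop:bounds}\leavevmode
\begin{enumerate}[(a)]
\item If $I>0$ then $N\leq2+\theta$.
\item If $\epsilon<0$ and $k=1$ then $N\leq 2+\theta-\nu/\mu$.
\item If $\epsilon<0$ and $k=0$ then $N\leq2-\nu/\mu-\mu/\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:BMY}(b), taking for $F$ a general fiber of $w$. All $C_i$ are vertical and
\[
\big(K_Y+D+E-\tfrac mn\Delta\big)\cdot F=m+j-1-\tfrac mn\geq\tfrac m2 .
\]

(a) Take $B=D+E-C_h$ and $\Gamma_1=\Delta$. The curve $C_h$ meets $C_{h-1}$ and $E$, and it contains a further point of order $c_h$. So $(K_Y+D+E)\cdot C_h=1-1/c_h$ and $C_h^2=-1/(c_hp_h)$. Since $e(Q\setminus L)=1$, we have $\eorb(Y\setminus B)=1/c_h$. We obtain
\[
N-2\Big(1-\frac1{c_h}\Big)-\frac1{c_hp_h}\leq\frac3{c_h},
\]
which is (a).

(b) By Lemma \ref{lem:asymptote}(c), adding $L'$ to $D+E$ increases the square of the log canonical divisor by $2(k-1)+\nu/\mu$. If $k=1$ then $I>0$, the curve $L'$ is disjoint from $C_h$ and meets $L$ transversally, and $e(Q\setminus(L\cup L'))=1$. We repeat the argument of (a) with $B=D+E+L'-C_h$.

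(c) Take $B=D+E+L'$, $\Gamma_1=\Delta$ and $\Gamma_2=L'$. Now $\eorb(Y\setminus B)=0$. The polynomial $u_s$ has degree $a_2\cdots a_{s-1}=m/\mu$ in $x$, so $L'\cdot F=m/\mu$. Since $\nu=\lambda j\geq2$, we get $M\cdot F\geq \frac m2+\frac m\mu(1-\frac\mu\nu)>0$. Hence $N-2+\nu/\mu+\mu/\nu=M^2\leq0$.
\end{proof}

\subsection{Cases with no asymptote.}

\begin{lem}[Existence of the asymptote]\label{lem:exists}
We have $\epsilon<0$.
\end{lem}

\begin{proof}
Suppose $\epsilon>0$. Write $\mu=c\mu'$ and $\epsilon=c\epsilon'$. The integers $\mu',\epsilon'\geq2$ are coprime, so $\omega=\mu'\epsilon'-\mu'-\epsilon'$ is positive. By Lemma \ref{lem:equations}(a), $I>0$, hence $c\geq2$ and $N\leq3$. Since $j(n-j)\geq n-1$, we get
\begin{equation}\label{eq:noasymptote}
J-\mu-\epsilon\geq \tfrac Ic-\mu-\epsilon\geq c\omega+(2\lambda-1)\mu'-\epsilon'-\tfrac1c .
\end{equation}
If $s\geq2$ then $\lambda\geq2$, and Lemma \ref{lem:equations}(c) gives
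\[
2>J-\mu-\epsilon-\lambda\geq 2\omega+3\mu'-\epsilon'-\tfrac52=\epsilon'(2\mu'-3)+\mu'-\tfrac52\geq\tfrac52,
\]
which is false. So $s=1$, $\lambda=1$ and $(\mu,\epsilon)=(n,m)$. Now Lemma \ref{lem:equations}(b) and \eqref{eq:noasymptote} give
\[
c\omega+\mu'-\epsilon'-\tfrac1c\leq2-\tfrac mn+\tfrac m{n+2m}<2 .
\]
The left-hand side is at least $\epsilon'(2\mu'-3)-\mu'-\frac12$, which forces $(\mu',\epsilon')=(2,3)$. The inequality then reads $c-1-\frac1c\leq\frac78$, so $c=2$ and $(n,m)=(4,6)$. It follows that $h=2$ and $p_2=I\geq21$. Thus $N=\frac12p_2-\frac{63}8\geq\frac{21}8$, while $2+\theta\leq\frac52+\frac1{42}$. This contradicts Proposition \ref{prop:bounds}(a).
\end{proof}

In particular, $s\geq2$ and $\lambda\geq2$. Lemma \ref{lem:equations}(c) takes the form
\begin{equation}\label{eq:J}
J=\mu-\nu+\lambda-1-\delta+\nu/\mu+N .
\end{equation}
We denote by $\lambda'=\lambda/a_{s-1}$ the order of the pole of $u_{s-1}$ along $\ell$. Note that $\lambda'=1$ if and only if $s=2$.

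\subsection{Cases with a disjoint asymptote.}

\begin{lem}[The series $\cB$]\label{lem:k=0}
If $k=0$ then $L$ is equivalent to a line of type $\cB$.
\end{lem}

\begin{proof}
By \eqref{eq:J} and Proposition \ref{prop:bounds}(c), $J<\mu-\mu/\nu-\nu+\lambda+1$. Since $I\leq cJ\leq\nu J$, Lemma \ref{lem:asymptote}(a) gives $\nu^2-\nu\lambda+1<2j^2$. We have $\nu=\lambda j$, so $\lambda^2j(j-1)<2j^2$. As $\lambda\geq2$, we get $j=1$.

Choose $t$ so that $L\cap\ell=\{t=0\}$. On $L$ the function $u_s$ is a constant multiple of $t^{-\lambda}$, and $u_{s-1}$ is a Laurent polynomial with a pole of order $\lambda'$ at $t=0$. The map $(u_{s-1},u_s)$ is injective on $\C^*$. So for a primitive $\lambda$-th root of unity $\zeta$ the Laurent polynomial $u_{s-1}(\zeta t)-u_{s-1}(t)$ has no zeros on $\C^*$, that is, it is a monomial. Therefore $-\lambda'$ is the only exponent in $u_{s-1}$ which is not divisible by $\lambda$. Both $u_{s-1}$ and $u_s$ are then functions of $t^{\lambda'}$, and injectivity gives $\lambda'=1$.

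Thus $s=2$. Put $a=\lambda$. After rescaling $t$ and applying some $\psi_{1,\beta}$ we have
\[
w=t^{-1}+R(t^a),\qquad x=P_1(w)-\gamma t^{-a},
\]
where $R(0)=0$ and $\gamma\in\C^*$. Since $\deg P_1=a$, the function $P_1(w)-P_1(t^{-1})$ vanishes at $t=0$. So does $x$, hence $P_1(w)=\gamma w^a$. Applying some $\psi_{\rho,0}$ and rescaling $t$ again, we get $\gamma=1$. Finally, the value of $z=xw$ at $t=0$ is $aR'(0)$, and $z=-1$ on $\ell$.
\end{proof}

\subsection{Remaining cases with $j=1$.}\label{ssec:j=1}

To prove Proposition \ref{prop:possible} it remains to show that $k\geq1$ is impossible. We assume $k\geq1$ until the end of Section \ref{sec:possible}. By Lemma \ref{lem:asymptote}(a), $I\geq\nu+1>c$. In particular $h>s$ and $2\leq c\leq\nu\leq\mu$. Put
\[
p=p_{s+1},\qquad \theta'=\theta-(J-I/c).
\]
If $c$ is prime then $h=s+1$. If $h=s+1$ then $p=I/(c-1)\geq2$ and $\theta'=\frac1c+\frac1{cp}$. If $h>s+1$ then $J-I/c\geq(1-c_h/c)(1-1/c_h)p_h\geq\frac14$. So $\theta'\leq\frac34$ in all cases.

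Put $\chi=0$ if $k=1$ and $\chi=\nu/\mu$ if $k\geq2$. By \eqref{eq:J} and Proposition \ref{prop:bounds},
\begin{equation}\label{eq:main}
\frac Ic=\frac{\mu(\nu+2k-1)+\nu+1-2j^2}{c}\leq\mu-\nu+\lambda+1+\chi+\theta'-\delta .
\end{equation}

If $\nu=\mu$ then (HN1) applies to the monomials $u_s$ and $u_{s-1}u_s$. So (HN2) gives the following.
\begin{enumerate}
\item[$(*)$] If $\nu=\mu$ then $p$ is the unique number of the form $\ord(u_{s-1}u_s-\Phi(u_s))$, with $\Phi$ a polynomial, which is not divisible by $\mu$.
\end{enumerate}

\begin{lem}[Reduction to the case $j\geq2$]\label{lem:j=1}
We have $j\geq2$.
\end{lem}

\begin{proof}
Suppose $j=1$. Then $\lambda=\nu+k$.

\begin{claim}\label{cl:1}
We have $\nu=\mu$ and $k\leq2$. Moreover, $\lambda'=1$, unless $(\mu,k)=(2,2)$ and $\lambda'=2$.
\end{claim}

\begin{proof}
Write $\mu=c\mu'$ and $\nu=c\nu'$. Then \eqref{eq:main} reads
\begin{equation}\label{eq:j=1}
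Z+\delta\leq\theta'+\tfrac1c\leq\tfrac54,
\end{equation}
where
\[
Z=\begin{cases}(\nu'-1)(\mu+1)+\mu'-1&\text{if }k=1,\\ (\nu'-1)\mu+(2k-1)(\mu'-1)+\nu'(1-1/\mu')+k-2&\text{if }k\geq2.\end{cases}
\]
Hence $\nu'=1$ and $(k,\mu')$ is one of $(1,1)$, $(2,1)$, $(1,2)$, $(3,1)$.

In the last two cases $Z=1$, so $\theta'+1/c>1$ and hence $c\leq3$. Then $h=s+1$ and $1+\delta\leq\frac2c+\frac1{cp}$, which gives $c=2$ and $\delta\leq\frac1{2p}$. But then $(\lambda,p)$ equals $(3,13)$ or $(5,15)$, and by \eqref{eq:delta} $\delta$ equals $\frac2{15}$ or $\frac2{35}$ respectively; a contradiction.

So $\nu=\mu$ and $k\leq2$. If $s\geq3$ then \eqref{eq:delta} and \eqref{eq:j=1} give $\lambda=4$, $\lambda'=2$ and $\delta=\frac34$. For $(\mu,k)=(3,1)$ we would have $p=7$ and $\theta'+\frac1c=\frac57<\delta$. Thus $(\mu,k)=(2,2)$.
\end{proof}

We now have $c=\mu$ and $I=\mu^2+2k\mu-1$. Choose $t$ so that $L\cap\ell=\{t=0\}$ and put $\sigma=1/t$. The restrictions $X=u_s|_L$ and $G=(u_{s-1}u_s)|_L$ are polynomials in $\sigma$ of degrees $\mu+k$ and $\mu+k+\lambda'$. We can write $X=\sigma^\mu X_0$, where $X_0$ has degree $k$ in $\sigma$ and $X_0(0)\neq0$.

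\begin{claim}\label{cl:2}
$(\mu,k)\neq(2,2)$.
\end{claim}

\begin{proof}
Otherwise $p=11$, so by $(*)$ we have $\ord(G-\Phi(X))=11$ for some $\Phi(X)=\sum g_iX^i$. The polynomial $G$ has degree $5$ or $6$ in $\sigma$, so $X$ cannot be even. After rescaling $\sigma$ and $X$ we have $X=\sigma^2+\sigma^3+\beta\sigma^4$ with $\beta\neq0$. The coefficients of $\sigma^7,\sigma^8,\sigma^9$ in $\Phi(X)$ vanish, that is,
\[
2\beta g_2+3g_3=0,\qquad \beta^2g_2+3(1+\beta)g_3+g_4=0,\qquad (1+6\beta)g_3+4g_4=0 .
\]
The determinant of this system is $22\beta$, so $g_2=g_3=g_4=0$. Then $G\equiv g_0+g_1X$ modulo $\sigma^{10}$, which is impossible for a polynomial of degree $5$ or $6$.
\end{proof}

By Claims \ref{cl:1} and \ref{cl:2}, $\lambda'=1$. Choose $g_0,g_1\in\C$ so that the order of $G_1=G-g_0-g_1X$ is neither $0$ nor $\mu$. This order is at most $\mu+k+1$.

Suppose it is not divisible by $\mu$. By $(*)$ it equals $p$, so
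\[
\sum_{i>s+1}(c_i-1)p_i=I-(\mu-1)p\geq k(\mu+1).
\]
Since $c_i\leq\mu/2$ for $i>s+1$, we get
\[
J-\frac I\mu=\sum_{i>s+1}(c_i-1)p_i\Big(\frac1{c_i}-\frac1\mu\Big)\geq1+\frac1\mu .
\]
Then $\theta'+1/\mu\leq0$, contrary to \eqref{eq:j=1}.

Thus $2\mu\leq\ord G_1\leq\mu+k+1$. So $(\mu,k)$ is $(2,1)$ or $(3,2)$, and $G_1$ is a constant multiple of $\sigma^{2\mu}$. For a suitable $g_2\in\C^*$ the order of $G_1-g_2X^2$ equals $2\mu+\ord(X_0-X_0(0))$, which lies strictly between $2\mu$ and $3\mu$. By $(*)$, $p<3\mu$. But $\mu$ is prime, so $p=I/(\mu-1)$, which is $7$ for $\mu=2$ and $10$ for $\mu=3$; a contradiction.
\end{proof}

\subsection{Remaining cases with $j\geq2$.}\label{ssec:j>1}

\begin{lem}[Four numerical cases]\label{lem:four}
We have $s=\lambda=2$, $\nu=\mu=m$, and $(m,j,p)$ is one of
\[
(2,2,5),\qquad(3,3,5),\qquad(3,2,4),\qquad(4,3,5).
\]
\end{lem}

\begin{proof}
We use \eqref{eq:main} with $\theta'\leq\frac34$. Note that if $\lambda=2$ then $s=2$, $\mu=m$ and $\delta=\frac14$.

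\smallskip
\textbf{Case $k=1$.} Here $\nu=\lambda j-1$. Since $c\leq\nu\leq\mu$, we get
\begin{equation}\label{eq:k=1}
\nu\leq\mu\leq2j^2-1-\nu\big(\nu-\lambda-\tfrac34+\delta\big).
\end{equation}
For $\lambda\geq3$ this gives $(3j-1)(3j-\frac{15}4)\leq2j^2-1$, which fails for $j\geq2$. For $\lambda=2$ it gives $2j^2-7j+\frac72\leq0$, so $j=2$ and $\nu=3$. Then $\mu\leq5$ by \eqref{eq:k=1}, and $c\geq2$ forces $\mu=3$.

\smallskip
\textbf{Case $k\geq2$, $\nu<\mu$.} We have $c\leq\nu$ and $\mu\geq\nu+c\geq2c$. We multiply \eqref{eq:main} by $c$ and use the inequalities $c(\mu-\nu)\leq\nu(\mu-\nu)$ and $c\nu/\mu\leq\nu/2$. This gives
\begin{equation}\label{eq:nu<mu}
(2k-1)\mu+\nu^2+1<2j^2+c\lambda+\tfrac54c .
\end{equation}
Put $b=\lambda j=\nu+k$. The number $2j/\lambda$ is at most $\mu$ and at most $b/2$, so $2j^2=b\cdot2j/\lambda\leq k\mu+\nu b/2$. Also $\lambda\leq b/2$. Hence \eqref{eq:nu<mu} gives
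\[
(k-1)(\nu+c)+\nu^2<\tfrac12(\nu+c)(\nu+k)+\tfrac54c .
\]
It follows that $(\frac k2-1)(\nu+c)<\frac54c$, so $k\leq3$.

Next, $\frac12b^2-2j^2=\frac12(\lambda-2)(\lambda+2)j^2\geq(\lambda-2)c$, that is, $2j^2+c\lambda\leq\frac12b^2+2c$. Now \eqref{eq:nu<mu} gives
\[
(k-1)\nu+\big(2k-\tfrac{17}4\big)c+\tfrac12\nu^2+1<\tfrac12k^2 .
\]
As $2\leq c\leq\nu$, this fails for $k=2$ and for $k=3$.

\smallskip
\textbf{Case $k\geq2$, $\nu=\mu$.} Now $\mu+k=\lambda j$ and
\begin{equation}\label{eq:nu=mu}
\mu\big(\mu+2k-\lambda-\tfrac{11}4+\delta\big)\leq2j^2-1 .
\end{equation}
Since $2j^2\leq\mu(\mu+k)$, we get $k\leq\lambda+2$.

Suppose $\lambda\geq3$. The two factors on the left of \eqref{eq:nu=mu} are at least $3j-5$ and $3j-\frac{15}4$, which forces $j=2$. Then $\mu(k+\frac14)\leq7$. This is impossible, because $\mu,k\geq2$ and $\mu+k\geq6$.

So $\lambda=2$. We have $\mu=2j-k$, and $2j\leq n$ means that $k\leq j$. The inequality \eqref{eq:nu=mu} becomes $2j^2-9j+1+k(\frac92-k)\leq0$, where $2\leq k\leq4$. Thus $(k,j)$ is one of $(2,2)$, $(2,3)$, $(3,3)$, $(4,4)$.

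\smallskip
We have shown that $s=\lambda=2$, $\nu=\mu=m$, and that $(m,j,I)$ is one of
\[
(2,2,5),\quad(3,3,10),\quad(3,2,8),\quad(4,3,15),\quad(4,4,17).
\]
Suppose $h>s+1$. Then $m=4$, $p=2$, and the last pair is $\binom2{I-6}$, so $J\geq6$. On the other hand, \eqref{eq:J} and $N\leq3$ give $J<5$. Hence $h=s+1$ and $p=I/(m-1)$. This excludes the last triple and gives the list.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:possible}]
It remains to exclude the cases of Lemma \ref{lem:four}. Write $X=u_2|_L$. After applying some $\psi_{1,\beta}$ we have
\begin{equation}\label{eq:quadratic}
x=Aw^2+A'+X\quad\text{on }L,\qquad A\in\C^*,\ A'\in\C .
\end{equation}
In all four cases $p>m$, so $(*)$ and Lemma \ref{lem:asymptote}(b) give
\begin{equation}\label{eq:alpha}
\ord(wX-\alpha)\geq m,\qquad\text{where }\alpha=j/m .
\end{equation}

\smallskip
\textbf{Case $j=m$.} By \eqref{eq:chart} and \eqref{eq:quadratic}, on $L$ we have
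\[
y-A^{-1}x(x-A')=w-A^{-1}xX=-w(wX-1)-A^{-1}X(A'+X).
\]
By \eqref{eq:alpha} the right-hand side has no pole at $t=\infty$, so the polynomial on the left is constant. Thus $L$ lies on a second quadric in $\C^3$, and its degree is at most $4$. But its degree is $4m\geq8$; a contradiction.

\smallskip
\textbf{Case $(m,j)=(3,2)$.} Let $q\in\C[t]$ be a quadratic polynomial defining the subscheme $L\cap\ell$ of $L$. Then $q$ divides $x$ and $z+1$. Since $k=1$, we may choose $t$ so that $X=t/q^2$ and $q(0)\neq0$. By \eqref{eq:alpha}, $G=q^3(wX-\alpha)$ is a polynomial of degree at most $3$. Multiplying \eqref{eq:quadratic} by $q^6X^2=t^2q^2$ we get
\[
t^2q^2x=A(G+\alpha q^3)^2+A't^2q^2+t^3 .
\]
The left-hand side is divisible by $q^3$. Comparing degrees, we infer that
\begin{equation}\label{eq:sextic}
AG^2+A't^2q^2+t^3=\gamma q^3\quad\text{for some }\gamma\in\C .
\end{equation}
In particular $t^3\equiv-AG^2$ modulo $q$, so $G$ is coprime to $q$. We also get
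\[
t^2\cdot(x/q)=\gamma+2A\alpha G+A\alpha^2q^3,\qquad t\cdot(qw)=G+\alpha q^3 .
\]
The product of the left-hand sides is $t^3z$, which is congruent to $AG^2$ modulo $q$. Hence $\gamma\equiv(1-2\alpha)AG$ modulo $q$. As $\alpha=\frac23$, the polynomial $G$ is a nonzero constant multiple of $1+ql$ for some polynomial $l$ of degree at most $1$.

After rescaling $t$, equation \eqref{eq:sextic} takes the form
\[
(1+ql)^2-t^3+\gamma_1t^2q^2=\gamma_2q^3,\qquad\gamma_1,\gamma_2\in\C .
\]
So $q$ divides $t^3-1$. Multiplying $t$ by a cube root of unity and rescaling $q$ and $l$, we may assume $q=t^2+t+1$. Then $2l-(t-1)=q(\gamma_2q-l^2-\gamma_1t^2)$, and both sides vanish for degree reasons. Thus $\gamma_2(t^2+t+1)=\frac14(t-1)^2+\gamma_1t^2$. The constant terms give $\gamma_2=\frac14$ and the linear terms give $\gamma_2=-\frac12$; a contradiction.

\smallskip
\textbf{Case $(m,j)=(4,3)$.} Here $\xi_2=1/w$ and $\eta_2=\xi_2^3\cdot wX$. By (HN1) and (HN2) there is a polynomial $\Phi$ with $\ord(wX-\Phi(\xi_2))=p=5$. We replace $\eta_2$ by $\eta_2-\xi_2^3\Phi(\xi_2)$, which has order $17$. Then $\bar L$ is resolved by the two pairs $\binom{16}{4}\binom{4}{17}$, that is, by blowups with weights $(4,1)$ and $(4,17)$.

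The resulting surface $V$ has $e(V)=6$ and three singular points, of orders $4$, $17$ and $4$. A blowup with weights $(c',p')$ has discrepancy $c'+p'-1$, so
\[
K_V^2=8-\tfrac{4^2}{4}-\tfrac{20^2}{68}=-\tfrac{32}{17}.
\]
The curves $\Delta$ and $E$ are disjoint smooth rational curves in the smooth locus of $V$, with $\Delta^2=-2$ and $E^2=126-64-68=-6$. Let $V\to V'$ be their contraction. The pullback of $K_{V'}$ is $K_V+\frac23E$. Its square is $-\frac{32}{17}+\frac83=\frac{40}{51}$ and its degree on a fiber of $w$ is $-2+\frac{14}3>0$. So $K_{V'}$ is big. But
\[
\eorb(V')=4-5+\tfrac14+\tfrac1{17}+\tfrac14+\tfrac12+\tfrac16=\tfrac{23}{102},
\]
and $K_{V'}^2=\frac{80}{102}>3\eorb(V')$. This contradicts Lemma \ref{lem:BMY}(a).
\end{proof}

\section{Realization of the types}\label{sec:realization}

By Lemma \ref{lem:minimal} and Proposition \ref{prop:possible}, every line is equivalent to a curve listed in Theorem \ref{thm:list}. The next two lemmas complete the proof of that theorem.

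\subsection{Existence.}

\begin{lem}[The listed curves are lines]\label{lem:existence}
The parametrizations of types $\cA$ and $\cB$ are closed embeddings of $\C^1$ into $Q$. Their images are minimal lines with $m<n$ and $2j<n$. We have $j=0$ for type $\cA$ and $j=1$ for type $\cB$.
\end{lem}

\begin{proof}
For type $\cA$ we have $\C[u_0,u_1]=\dots=\C[u_r,u_{r+1}]=\C[t]$, so the curve is a line contained in $Q\setminus\ell$. Here $n=m\deg P_1=\prod_i\deg P_i$.

For type $\cB$ we have
\[
x=t^{-a}\big((1+tR(t^a))^a-1\big)\equiv-t\pmod{t^{a+1}}.
\]
So $z=xw$ is a polynomial congruent to $-1$ modulo $t^a$, and $y=w(z+1)$ is a polynomial too. We get a finite morphism $\C^1\to Q$, for which the preimage of $\ell$ is $\{t=0\}$. It is an immersion at $t=0$, because $x'(0)\neq0$. On $\C^*$ it is an injective immersion, because $t^{-1}=w-R(1/(w^a-x))$. Finally, $j=1$, $m=a\deg R$ and $n=am\geq4$.
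\end{proof}

\subsection{Uniqueness.}\label{ssec:uniqueness}

\begin{lem}[Equivalences between the listed lines]\label{lem:uniqueness}
Let $L$ be of type $\cA$ or $\cB$. If $\varphi\in\Aut Q$ maps $L$ onto a line listed in Theorem \ref{thm:list} then $\varphi=\psi_{\rho,\beta}$ for some $\rho,\beta$. Consequently, the uniqueness assertions of Theorem \ref{thm:list} hold.
\end{lem}

\begin{proof}
By Lemma \ref{lem:generators} we can write $\varphi=\alpha_e\tau_{f_e}\alpha_{e-1}\cdots\tau_{f_1}\alpha_0$ with linear $\alpha_i$. Take $e$ as small as possible. Then all $f_i$ are nonconstant and $\alpha_i(o)\neq o$ for $0<i<e$.

Consider a line whose point at infinity is either different from $o$, or equal to $o$ with $m<n$. On such a line $\deg x\geq1$ and the pole of $w$ at $t=\infty$, if any, has order smaller than $\deg x$. So its image under $\tau_{f_i}$ has $o$ as the point at infinity and satisfies $m\geq n\geq1$. Equivalently, the degree $d$ of the image and its multiplicity $m$ at infinity satisfy $3\leq d\leq3m$. These inequalities are preserved by linear automorphisms. If $e\geq1$ then by induction they hold for $\varphi(L)$. But each listed line has $d\leq2$ or $d>3m$. Thus $e=0$.

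So $\varphi$ is linear, $\varphi(L)$ is of type $\cA$ or $\cB$, and $\varphi(o)=o$. Both lines satisfy $2j<n$, so $\varphi$ does not exchange $\ell$ and $\ell'$. Hence $\varphi=\psi_{\rho,\beta}$.

Such a map preserves $j$, $n$ and $m$, and therefore the type. The types $\cS_0$ and $\cS_1$ are distinguished by their classes. If $\psi_{\rho,\beta}$ maps $\cB(a,R)$ onto $\cB(\tilde a,\tilde R)$ then $\tilde a=n/m=a$. Comparing the poles of $w$, we see that the parameters are related by $\tilde t=t/\rho$. Hence $\beta=0$ and $\tilde R(v)=\rho R(\rho^av)$, and $\tilde R'(0)=R'(0)$ gives $\rho^{a+1}=1$. The converse follows by substitution.
\end{proof}

\subsection{Complements of lines of type $\cB$.}

\begin{lem}[Kodaira dimension]\label{lem:kappa}
If $L=\cB(a,R)$ then $\kappa(Q\setminus L)=1$.
\end{lem}

\begin{proof}
Put $r=\deg R$, $L'=\{x=w^a\}\subseteq Q\setminus\ell$ and
\[
v=(w^a-x)^{-1},\qquad W=w-R(v),\qquad \phi=W^av .
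\]
The functions $(W,v)$ identify $Q\setminus(\ell\cup L')$ with $\C^1\times\C^*$, and there $L$ is given by $\phi=1$. Let $H$ be the closure of $\{W=0\}$. Then $(\phi,W)$ identifies $U=Q\setminus(L\cup\ell\cup L'\cup H)$ with $(\C^1\setminus\{0,1\})\times\C^*$. Hence $\kappa(Q\setminus L)\leq\kappa(U)=1$.

The form $dx\wedge dw$ is regular and nowhere zero on $Q$. Consider
\[
\Omega=\frac{d\phi\wedge dW}{\phi(\phi-1)W}=\frac{v\,dx\wedge dw}{W(\phi-1)} .
\]
Along $\ell$ we use the coordinates $(w^{-1},y)$. We have $x=-w^{-1}+yw^{-2}$, so the equality $R'(0)=-1/a$ gives $\phi-1=yw^{-a-2}+O(w^{-a-3})$. We obtain the following orders of vanishing.
\[
\begin{array}{c|ccccc}
 & v & W & \phi & \phi-1 & \Omega\\ \hline
H & 0 & 1 & a & 0 & -1\\
\ell & a & -1 & 0 & a+2 & -1\\
L' & -1 & -r & -ar-1 & -ar-1 & ar+r
\end{array}
\]
Put $e=a(a+2)$ and let $i\in\{a+2,a+3\}$. Since $i+a\leq e$, the form $\phi^i(\phi-1)^a\Omega^{\otimes e}$ is a logarithmic $e$-canonical form on $U$. By the table it is regular along $H$, $\ell$ and $L'$, so it is a logarithmic $e$-canonical form on $Q\setminus L$. The two forms obtained are linearly independent, hence $\kappa(Q\setminus L)\geq1$.
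\end{proof}

\subsection{Proofs of Theorem \ref{thm:geometric} and Corollary \ref{cor:AMS}.}

We begin with an observation. Let $U\cong\C^2$ be an open subset of $Q$ and let $f$ be a coordinate on $U$. The fibers of $f$ are isomorphic to $\C^1$, hence closed in $Q$. So $f$ has no base points on $Q$ and extends to a $\C^1$-fibration of $Q$, for which $Q\setminus U$ is vertical.

\begin{proof}[Proof of Theorem \ref{thm:geometric}]
Lines of types $\cS_0$ and $\cA$ lie in $Q\setminus\ell$, and $\ell$ is equivalent to $\ell'\subseteq Q\setminus\ell$. Each of these lines is the zero set of a coordinate of $\C[x,w]$, so it is a fiber component of a $\C^1$-fibration of $Q$. The complement of such a component contains a cylinder, hence has $\kappa=-\infty$. By Theorem \ref{thm:list} every other line is equivalent to one of type $\cB$, and Lemma \ref{lem:kappa} gives (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:AMS}]
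Lines of types $\cA$ and $\cB$ have class $n-2j\geq2$. So by Theorem \ref{thm:list} every line of class $0$ is equivalent to $\{x=1\}$, and every line of class $1$ is equivalent to $\ell$.

(a) The line $\{f=0\}$ has class $0$ and all units of $\C[Q]$ are constant. So we may assume $f=\gamma(x-1)$, and it remains to rescale $x$ by some $\psi_{\rho,0}$.

(b) Let $U\cong\C^2$ be open in $Q$. Since $U$ is affine and factorial, with only constant units, $Q\setminus U$ is a curve whose components form a basis of $\Pic Q\cong\Z$. So this curve is irreducible and has class $1$. By the observation above it is a fiber component of a $\C^1$-fibration of a smooth affine surface. Every such component is a line \cite[Ch.\ 3, \S 1.4]{Miy01}. Thus $Q\setminus U$ is equivalent to $\ell$.
\end{proof}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c|c}
Type & Discrete parameters & Degree & Class & $\kappa(Q\setminus L)$\\ \hline
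$\cS_0$ & none & $2$ & $0$ & $-\infty$\\
$\cS_1$ & none & $1$ & $1$ & $-\infty$\\
$\cA$ & $a_i=\deg P_i\geq2$ & $(a_1+2)a_2\cdots a_r$ & $a_1\cdots a_r$ & $-\infty$\\
$\cB$ & $a\geq2$, $r=\deg R\geq1$ & $a(a+2)r$ & $a^2r-2$ & $1$
\end{tabular}
\medskip
\caption{Lines $L$ on the affine quadric $Q$.}\label{table}
\end{table}

\end{document}
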